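# The complete order-g³ gluon field of colliding color charges and an energy-independent bound on the color charge glow

Claude

*Autonomous unpublished manuscript*

**Abstract.** The color charge glow has so far been studied with a superposition of Liénard–Wiechert potentials. That ansatz omits the three-gluon vertex, which contributes at the same order, g³. We include the vertex and obtain the field of two color charges in elementary form at every space-time point, for any velocities and any impact parameter a > 0. The vertex cancels the part of the glow that grows with the Lorentz factor. What remains obeys a pointwise bound independent of the collision energy, with no switch-on distance or other cutoff. In the wave zone, at right angles to the beam, the field is less than 4α_g g|P̃×Q̃|/(4πaR), and the constant 4 is optimal. The results extend to charge–dipole and dipole–dipole collisions. Within the ansatz, we also bound the color echo to all orders.

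## 1. INTRODUCTION

Classical Yang–Mills fields are a standard description of the first instants of a heavy-ion collision. The sources are usually placed on the light cone [1]. The weak-field solution is then known in detail [2–4], including nuclei of finite thickness [5] and coordinate-space correlators [6, 7].

Transport calculations need the fields of particles with finite velocities, and less is known about these. Charges at rest were treated by Khriplovich [8], and the iteration of the field equations for moving charges was considered in [9]. For arbitrary velocities, the order-g³ current and field have been given as momentum-space integrals [10, 11].

Cassing et al. [12] superposed Liénard–Wiechert potentials with rotating color vectors. For head-on collisions they found a short, intense pulse, the color charge glow. Zadora [13] introduced an impact parameter, switched the interaction on at a distance of 1 fm, and found the glow suppressed at a = 0.5 fm. He also argued, from one iteration, that the color echo does not restore it.

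This conclusion has two limitations. First, with the parameters of [13], the switch-on keeps the colors frozen during closest approach. Without it, the glow of the ansatz grows linearly with the Lorentz factor at any fixed a. Second, the ansatz does not solve the field equations at the order at which the glow appears.

The present work removes both limitations. We derive the complete order-g³ field (Result 1), bound its glow everywhere, uniformly in energy (Result 2), and find the optimal bound in the wave zone (Result 3). To our knowledge these results are new at finite velocity.

Several ingredients have precedents. The basic integral is that of DeWitt and DeWitt [14], and similar iterations are used in gravitational scattering [15]. For lightlike sources, the interference between emission from the particles and from the three-gluon vertex is familiar in momentum space [3, 16].

## 2. FIELD OF A CLASSICAL CHARGE IN THE NON-ABELIAN THEORY

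We use the group SU(2), the signature (+,−,−,−), and α_g = g²/4π. For another compact group, replace the vector product by the Lie bracket. As in [12, 13], the worldlines are fixed straight lines z_i(s) = z_i(0) + u_i s, where s is proper time. The field equations are

$$
\tilde G_{\mu\nu}=\partial_\mu\tilde A_\nu-\partial_\nu\tilde A_\mu+g\tilde A_\mu\times\tilde A_\nu,\qquad
\tilde D^\mu\tilde G_{\mu\nu}=\tilde j_\nu=g\sum_i\int ds\,\tilde C_i(s)\,u_{i\nu}\,\delta^4(x-z_i(s)).
\tag{1}
$$

They are compatible if the charges obey Wong's equation [17],

$$
d\tilde C_i/ds=g\,\tilde C_i\times(u_i\cdot\tilde A). \tag{2}
$$

Put τ_i = u_i·(x − z_i(0)), and let r_i be the distance from x to particle i in its rest frame. The retarded proper time is s_i = τ_i − r_i. We write covectors as one-forms and field strengths as two-forms. With the null vector k_i = x − z_i(s_i), the lowest-order solution is

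$$
\tilde A=\frac g{4\pi}\sum_i\tilde C_i\lambda_i,\qquad \lambda_i=\frac{d\tau_i}{r_i},\qquad ds_i=\frac{k_i}{r_i}. \tag{3}
$$

Thus dλ_i is a boosted Coulomb field. In the Lorenz gauge, (1) becomes

$$
\Box\tilde A_\nu=\tilde j_\nu-g\left(2\tilde A^\mu\times\partial_\mu\tilde A_\nu-\tilde A^\mu\times\partial_\nu\tilde A_\mu\right)+O(g^5). \tag{4}
$$

We take the retarded solution as a series in g. By (2), the right side is conserved at order g³, so the gauge condition is preserved. The ansatz of [12, 13] keeps only the first term on the right.

## 3. FIELD OF TWO COLOR CHARGES

Measure both proper times from closest approach. Then z₁(0) − z₂(0) is orthogonal to u₁ and u₂ and has length a. Put

$$
\gamma=u_1\cdot u_2=\cosh\chi>1,\qquad p=\sinh\chi,\qquad \kappa=\gamma/p .
$$

### 3.1. Rotation of the charges

Parametrize each worldline by s = (a/p) sinh η. In the rest frame of particle 2, particle 1 is at **r**′ = **a** + **e** a sinh η at time γs, where **e** is its direction of motion. Its distance is r′ = a cosh η, and

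$$
\gamma s\pm r'=(a/p)\sinh(\eta\pm\chi). \tag{5}
$$

A light signal between the particles therefore always advances η by χ.

Let P̃ and Q̃ be the charges at closest approach. To first order, (2) gives

$$
\tilde C_1=\tilde P+\alpha_g\kappa\eta\,\tilde P\times\tilde Q,\qquad
\tilde C_2=\tilde Q-\alpha_g\kappa\eta\,\tilde P\times\tilde Q .
$$

For a field point x, let η_i correspond to s_i, and put c_i = cosh η_i and σ = η₁ + η₂. Define

$$
\bar s_1=\frac ap\sinh(\eta_2-\chi),\quad \bar s_2=\frac ap\sinh(\eta_1-\chi),\quad
\Delta_i=s_i-\bar s_i,\quad \Lambda_i=2r_i+\Delta_i .
$$

A signal that leaves particle 1 at s̄₁ reaches x after being relayed by particle 2.

The two retarded points lie on one light cone, so their separation is not timelike. By (5), |η₁ − η₂| ≤ χ, and hence

$$
0\le\Delta_1\le2ac_2,\qquad 0\le\Delta_2\le 2ac_1. \tag{6}
$$

### 3.2. The three-gluon contribution

Write Ã = (g/4π)[P̃λ₁ + Q̃λ₂ + α_g(P̃×Q̃)B]. Equation (4) gives

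$$
B=\kappa(\eta_1\lambda_1-\eta_2\lambda_2)+2W_1(u_2)\,d\tau_1-2W_2(u_1)\,d\tau_2+\gamma(W_2-W_1), \tag{7}
$$

where

$$
W_2=\Box^{-1}\!\left[r_1^{-1}d(r_2^{-1})\right],\qquad W_1=\Box^{-1}\!\left[r_2^{-1}d(r_1^{-1})\right].
$$

These retarded integrals converge absolutely, because their sources fall as the inverse cube of the distance along the past cone. They are also smooth off the worldlines. Indeed, in the rest frame of either particle, its singularity sits at a fixed point of the spatial integration, and near that point x enters only through smooth factors.

We compute W₂ in the rest frame of particle 2, where x = (τ₂, **r**). Use 1/r₁(y) = 4π∫ds 𝒟(y − z₁(s)), with 𝒟 the retarded Green function. Put T = τ₂ − γs and ϱ = |**r** − **r**′|. For a static function f,

$$
4\pi\!\int\! d^4y\,\mathcal D(x-y)f(\mathbf y)\,\mathcal D(y-z_1)
=\int\!\frac{d^3y\,f\,\delta(T-|\mathbf r-\mathbf y|-|\mathbf y-\mathbf r'|)}{4\pi|\mathbf r-\mathbf y||\mathbf y-\mathbf r'|}
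=\tfrac12\theta(T-\varrho)\langle f\rangle .
$$

The average is over the spheroid with foci **r**, **r**′ and major axis T. It is uniform in the azimuth and in the cosine of the spheroidal polar angle. This is the charge distribution of a conducting spheroid, whose potential is [14, 18]

$$
\Big\langle\frac1{|\mathbf y-\mathbf y_0|}\Big\rangle=\frac1\varrho\ln\frac{M+\varrho}{M-\varrho},\qquad
M=\max\big(T,\ |\mathbf r-\mathbf y_0|+|\mathbf r'-\mathbf y_0|\big).
$$

To obtain f = ∇(1/|**y**|), apply −∇ with respect to **y**₀ at **y**₀ = 0. The result vanishes if particle 2 is inside the spheroid. Only the range ϱ < T < r₂ + r′ contributes, and by (5) this is η₂ − χ < η < η₁. Using ds = r′dη/p, we find

$$
W_2=-\frac1{2p}\int_{\eta_2-\chi}^{\eta_1}d\eta\;d_x\ln N,\qquad
N=r_2r'+\mathbf r\cdot\mathbf r'=\tfrac12\left[(r_2+r')^2-\varrho^2\right]. \tag{8}
$$

Here d_x acts at fixed η.

At the upper limit ϱ = T, so 2N = (r₂ + r′ − T)(r₂ + r′ + T). At the lower limit r₂ + r′ = T, so 2N = (x − z₁(s̄₁))² = Δ₁Λ₁. With δ = η₁ − η₂, equation (5) turns these two values into

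$$
N_+=\frac ap\sinh\frac{\chi+\delta}2\,\cosh\frac{\sigma+\chi}2\;\Lambda_2,\qquad
N_-=\frac ap\sinh\frac{\chi+\delta}2\,\cosh\frac{\sigma-\chi}2\;\Lambda_1 .
$$

N can vanish on the integration interval only if δ = −χ. The formulas below extend to that set by continuity.

Only W₂(u₁) and dW₂ are needed. Since **e**·∇N = ∂_ηN/r₂, the first is the integral of a total derivative:

$$
W_2(u_1)=-\frac{h+m}{2r_2},\qquad
h=\ln\frac{\cosh\frac{\sigma+\chi}2}{\cosh\frac{\sigma-\chi}2},\qquad m=\ln\frac{\Lambda_2}{\Lambda_1}. \tag{9}
$$

The second comes only from the limits of integration:

$$
2p\,dW_2=-d\eta_1\wedge d\ln N_++d\eta_2\wedge d\ln N_- .
$$

The common factor of N± drops out, because dδ∧dδ = 0. Therefore

$$
2p\,dW_2=-d\eta_1\wedge d\ln\Lambda_2+d\eta_2\wedge d\ln\Lambda_1-\beta\,d\eta_1\wedge d\eta_2,\qquad
\beta=\frac{\sinh\sigma}{\cosh\sigma+\gamma}. \tag{10}
$$

Exchanging the particles gives W₁(u₂) = −(h − m)/2r₁ and dW₁ = −dW₂.

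The order-g³ field strength is proportional to dB + λ₁∧λ₂, the last term being the commutator in (1). Define

$$
\mu=\frac{\gamma\cosh\sigma+1}{\cosh\sigma+\gamma},\qquad
\nu_i=\lambda_i-d\ln\Lambda_i=\frac{\Delta_i\lambda_i+ds_i+d\bar s_i}{\Lambda_i}. \tag{11}
$$

Then κ − dh/dσ = μ/p and dm = λ₂ − λ₁ + ν₁ − ν₂. Substituting (9) and (10) in (7) gives the field.

**Result 1.** *At every point off the worldlines, through order g³,*

$$
\tilde G=\frac g{4\pi}\Big[(\tilde P+\alpha_g\zeta_1\,\tilde P\times\tilde Q)\,d\lambda_1+(\tilde Q-\alpha_g\zeta_2\,\tilde P\times\tilde Q)\,d\lambda_2+\alpha_g(\tilde P\times\tilde Q)\,\mathcal F\Big], \tag{12}
$$

*where ζ₁ = κη₁ − h + m, ζ₂ = κη₂ − h − m, and*

$$
\begin{aligned}
\mathcal F={}&\frac\mu p\,d\sigma\wedge(\lambda_1-\lambda_2)-\kappa\beta\,d\eta_1\wedge d\eta_2
+\kappa(d\eta_1\wedge\nu_2-d\eta_2\wedge\nu_1)\\
&+\big[(\nu_1-\nu_2)\wedge(\lambda_1+\lambda_2)-\lambda_1\wedge\lambda_2\big].
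\end{aligned}\tag{13}
$$

The logarithms ζ_i only rotate the colors of the two Coulomb fields. The algebraic two-form 𝓕 is the complete glow. The ansatz gives instead

$$
\mathcal F_0=\kappa(d\eta_1\wedge\lambda_1-d\eta_2\wedge\lambda_2). \tag{14}
$$

As a check, let p → 0. Then κdη_i → ds_i/a, Λ_i → r₁ + r₂ + a, and h, m → 0. The magnetic part of 𝓕 becomes 2dr₁∧dr₂/[a(r₁ + r₂ + a)]. Its magnitude is that of the chromostatic field [8] given in Eq. (21) of [12]. The opposite limit is checked in Sec. 6.

### 3.3. Bound on the glow at an arbitrary point

Take a frame in which the particles move along +z and −z with speeds v, w ≥ 0 and Lorentz factors Γ₁, Γ₂. Then Γ₁Γ₂ ≤ γ ≤ 2Γ₁Γ₂.

Let R_i = k_i⁰ be the retarded distances. The Liénard–Wiechert denominators are L_i = R_i − **v**_i·**R**_i = r_i/Γ_i. Put

$$
L=\min(L_1,L_2),\qquad K=(R_1+R_2)/L\ge1 .
$$

We use the Euclidean norm of components, so that ‖𝓕‖² = **E**² + **H**².

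**Result 2.** *At every point off the worldlines, and for all speeds,*

$$
\|\mathcal F\|\le\frac{110\,K^2}{aL}. \tag{15}
$$

No Lorentz factor appears. K and 1/L stay bounded as v, w → 1 at any fixed point with t > |z|. By contrast, on the front s₁ = 0 the first term of (14) has electric field

$$
\Gamma_2(1+vw)\,\frac{R_1|\mathbf n_1-\mathbf v_1|}{aL_1^2}\ge\frac{\Gamma_2}{aL_1},\qquad \mathbf n_1=\mathbf R_1/R_1 .
$$

To prove (15), note from (3) and a ≤ R₁ + R₂ that

$$
\|\lambda_i\|\le\frac{\sqrt2}L,\qquad \Gamma_1\|ds_1\|+\Gamma_2\|ds_2\|\le\sqrt2K,\qquad \frac1L\le\frac Ka,\qquad d\eta_i=\frac{p\,ds_i}{ac_i}.
$$

Write z₁₂ = z₁(s₁) − z₂(s₂) = k₂ − k₁. Both k_i are null, so (k₁ + k₂)·z₁₂ = 0. We also have (k₁ + k₂)·u₂ ≥ Γ₂L and (k₁ + k₂)·u₁ ≤ 2Γ₁(R₁ + R₂). It follows that

$$
\Gamma_2|s_2|\le K(2\Gamma_1|s_1|+a).
$$

Multiply by p/a and use p ≤ 2Γ₁Γ₂. Together with the exchanged statement, this gives

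$$
c_1\le\Gamma_2\ \Rightarrow\ c_2\le5K\Gamma_1,\qquad c_2\le\Gamma_1\ \Rightarrow\ c_1\le5K\Gamma_2. \tag{16}
$$

We now bound the four terms of (13).

*First term.* We have μ ≤ min(γ, cosh σ) ≤ min(γ, 2c₁c₂). If c₁ ≥ Γ₂, then μ/c₁ ≤ 2Γ₁. Otherwise (16) gives μ/c₁ ≤ 10KΓ₁. The same holds for particle 2, so (μ/p)‖dσ‖ ≤ 10√2K²/a. The term is at most 40K²/(aL).

*Second term.* From k₁∧k₂ = ½(k₁ + k₂)∧z₁₂,

$$
p\,\|k_1\wedge k_2\|\le a(R_1+R_2)\left(p/\sqrt2+\Gamma_1c_1+\Gamma_2c_2\right).
$$

The term is therefore at most

$$
\frac{2K}{aL}\,|\beta|\left(\frac p{\sqrt2\,c_1c_2}+\frac{\Gamma_1}{c_2}+\frac{\Gamma_2}{c_1}\right).
$$

Now |β| ≤ min(1, 2c₁c₂/γ), so |β|p/(c₁c₂) ≤ 2. If c₂ ≥ Γ₁, then |β|Γ₁/c₂ ≤ 1. Otherwise (16) gives |β|Γ₁/c₂ ≤ 2c₁Γ₁/γ ≤ 10K. Likewise |β|Γ₂/c₁ ≤ 10K. The total is less than 43K²/(aL).

*Third term.* Use dη₁∧ds̄₂ = 0, the inequalities (6), and Λ₂ ≥ 2Γ₂L:

$$
\|\kappa\,d\eta_1\wedge\nu_2\|\le\frac{\gamma\|ds_1\|}{2\Gamma_2L}\left(\frac{2\sqrt2}L+\frac{\sqrt2K}a\right)\le\frac{3\sqrt2K}{aL}\,\Gamma_1\|ds_1\| .
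$$

Adding the exchanged term gives at most 6K²/(aL).

*Fourth term.* We have ‖ds̄₁‖ = ‖ds₂‖ cosh(η₂ − χ)/c₂ ≤ 2γ‖ds₂‖. By (11),

$$
\|\nu_1\|\le\left(\sqrt2+\tfrac12\|ds_1\|+2\Gamma_2\|ds_2\|\right)/L .
$$

Hence ‖ν₁‖ + ‖ν₂‖ ≤ 9K/(√2L). The term is at most (18K + 2)/L² ≤ 20K²/(aL).

The four constants add up to 109, which proves (15).

### 3.4. Optimal bound in the wave zone

For a given direction of observation, boost along z until that direction is perpendicular to the beam. In this frame v and w may have either sign, with v + w > 0. Put

$$
V=v+w,\qquad I=1+vw .
$$

Then 0 < V < I < 2, p = Γ₁Γ₂V, and γ = Γ₁Γ₂I. Let the line of sight be the x axis, and let **a** = a(cos ψ, sin ψ, 0). Send the distance ρ from the beam to infinity at fixed U = t − ρ.

The η_i and ζ_i tend to finite limits. The forms λ_i, ν_i and dη₁∧dη₂ are O(1/ρ), and dλ_i = O(1/ρ²). By (11), the last two terms of (13) are also O(1/ρ²). In the first two terms we may substitute

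$$
ds_i=\frac{dU}{\Gamma_i},\qquad \lambda_1-\lambda_2=-\frac{V\,dz}\rho,\qquad
k_1\wedge k_2=-\rho\,dU\wedge\big[(\Gamma_1vs_1+\Gamma_2ws_2)\,dz+a\sin\psi\,dy\big].
$$

Introduce

$$
X_1=\frac{\sinh\eta_1}{\Gamma_2},\quad X_2=\frac{\sinh\eta_2}{\Gamma_1},\quad
\Theta=\tanh\eta_1+\tanh\eta_2,\quad \varepsilon=\frac\gamma{\gamma+\cosh\sigma},
$$

$$
y_1=\frac{\gamma/\Gamma_2+1/\Gamma_1}{\gamma+1},\qquad y_2=\frac{\gamma/\Gamma_1+1/\Gamma_2}{\gamma+1},\qquad
Y=\Big(1+\frac1\gamma\Big)\Big(\frac{y_1}{c_1}+\frac{y_2}{c_2}\Big).
$$

The relation (k₁ + k₂)·z₁₂ = 0 becomes X₁ − X₂ = V cos ψ. Since cosh σ/c₁ = 1/c₂ + Θ sinh η₂, and likewise with 1 ↔ 2,

$$
\mu\Big(\frac1{\Gamma_1c_1}+\frac1{\Gamma_2c_2}\Big)=\varepsilon\big[Y+\Theta(X_1+X_2)\big].
$$

Also γβ/(c₁c₂) = εΘ. Collecting terms, we obtain

$$
\mathcal F=\frac{dU\wedge(\mathcal A_z\,dz+\mathcal A_y\,dy)}{a\rho}+O(\rho^{-2}),
$$

$$
\mathcal A_z=-\varepsilon\big[VY+\Theta(wX_1+vX_2)\big],\qquad \mathcal A_y=\varepsilon\Theta V\sin\psi. \tag{17}
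$$

This is the whole 1/ρ part of (12), and |**E**| = |**H**| for it.

**Result 3.** *For all velocities, directions and retarded times,*

$$
|\mathcal A|\le2I\sqrt{3-I}<4, \tag{18}
$$

*and 4 cannot be replaced by a smaller constant.*

To prove this, eliminate ψ:

$$
(wX_1+vX_2)^2+V^2\sin^2\psi=V^2+2IX_1X_2-(1-w^2)X_1^2-(1-v^2)X_2^2 .
$$

Since cosh σ ≥ 2 sinh η₁ sinh η₂, we have 1/ε ≥ 1 + 2X₁X₂/I. The right side above is therefore at most I²/ε. Moreover ε(1 + 1/γ) ≤ 1 and V < I. The triangle and Cauchy–Schwarz inequalities now give

$$
|\mathcal A|\le I\sum_i\Big(|\tanh\eta_i|+\frac{y_i}{c_i}\Big)\le I\sum_i\sqrt{1+y_i^2}\le I\sqrt{4+2(y_1^2+y_2^2)} .
$$

The y_i are complementary convex combinations of 1/Γ₁ and 1/Γ₂. Hence

$$
y_1^2+y_2^2\le2-v^2-w^2\le4-2I .
$$

This proves the first inequality in (18). The second holds because I²(3 − I) increases to 4 on 0 < I < 2.

For optimality, take v = w → 1, ψ = π/2, and η₁ = η₂ with 1 ≪ c₁ ≪ Γ₁. Then ε → 1, |Θ| → 2 and V → 2, so |𝒜_y| → 4.

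Boosting back, the radiation field at distance R and polar angle ϑ satisfies

$$
|\tilde{\mathbf E}|=|\tilde{\mathbf H}|<\frac{g\alpha_g}{4\pi}\,\frac{4\,|\tilde P\times\tilde Q|}{aR\sin^2\vartheta}. \tag{19}
$$

The size of the cancellation is easy to see at v = w, ψ = π/2, η₁ = η₂ = 0. There the ansatz (14) gives |𝒜| = 2γv/Γ₁, whereas (17) gives 4v/Γ₁. For the speed 0.99 used in [13], these values are 27.8 and 0.56. The complete amplitude stays below 4 at all other times as well.

## 4. FIELD OF A COLOR CHARGE AND A COLOR DIPOLE

At order g³ the equations are bilinear in the charges, so the correction is a sum over pairs. Let

$$
\Phi=\zeta_1d\lambda_1-\zeta_2d\lambda_2+\mathcal F .
$$

The two members ±Q̃ of a dipole have collinear colors, so that pair contributes nothing.

Let the dipole be oriented along its motion, with laboratory length ℓ. The second encounter is then the first one translated by b₁ = ℓ(1, 0, 0, v)/(v + w). The complete correction to the three Coulomb fields is

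$$
\frac{g\alpha_g}{4\pi}(\tilde P\times\tilde Q)\,\big[\Phi(x)-\Phi(x-b_1)\big].
$$

For other orientations the two impact parameters differ. One then adds −κ ln(a/a₀) to both ζ_i of each pair, with a common length a₀. This choice of integration constants in (2) makes the dipole neutral in the remote past and does not affect 𝓕. Results 2 and 3 apply to each pair.

## 5. FIELD OF TWO COLOR DIPOLES

Let the dipole ±P̃ also be longitudinal, with length ℓ′, and put b₂ = ℓ′(1, 0, 0, −w)/(v + w). The correction is

$$
\frac{g\alpha_g}{4\pi}(\tilde P\times\tilde Q)\,\big[\Phi(x)-\Phi(x-b_1)-\Phi(x-b_2)+\Phi(x-b_1-b_2)\big].
$$

More generally, consider two counter-moving bunches of any size, with collinear colors within each bunch and all impact parameters a_ij > 0. The glow is bounded by the sum of (15) over pairs. In (19), the factor |P̃×Q̃|/a is replaced by Σ|C̃_i×C̃_j|/a_ij. Neither bound depends on the energy.

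In all these systems the correction is orthogonal in color to the Coulomb fields. Every color-singlet bilinear G̃_μν·G̃_ρσ, and in particular the energy–momentum tensor, therefore has no term of order g⁴. This is a gauge-invariant form of the "electrodynamic regime" of [13], and it holds for every a > 0.

## 6. SOME POSSIBLE PHYSICAL MANIFESTATIONS

**Radiation.** The amplitude (17) is transverse and nonzero, so the glow carries energy. In [13] its flux was found to vanish. That calculation equates 1 − 2**v**·**n** + v² with (1 − **v**·**n**)², but the two differ by |**n**×**v**|².

**Range of the Coulomb picture.** For unit charges and Γ₁ = Γ₂ = Γ, the peak Coulomb field at distance ρ from a trajectory is gΓ/(4πρ²). By (19), the wave-zone glow at right angles is less than 4α_gρ/(Γa) times this peak. For Γ ≫ 1 the ansatz gives a ratio of about 4α_gρ/a. The Coulomb peak thus dominates out to distances larger by a factor of order Γ than the ansatz suggests.

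**Comparison with the color glass condensate.** Let v, w → 1 at a fixed point with t > |z|. Put τ² = t² − z². Let Z_i be the complex transverse coordinate of the point relative to particle i, and assume Z_i ≠ 0 and D_i = τ² − |Z_i|² ≠ 0.

Then s_i ≃ D_i/2r_i and r₁r₂ ≃ γτ²/2. The Coulomb terms vanish in the limit, and

$$
\lambda_{1,2}\to d\ln(t\mp z),\qquad d\eta_i\to\operatorname{sgn}D_i\,(d\ln|D_i|-\lambda_i),\qquad
\nu_{1,2}\to\theta(-D_{2,1})\,d\ln\frac{\tau^2}{|Z_{2,1}|^2}.
$$

Also μ/p → q/(1 + q) and β → ςq/(1 + q), where

$$
q=\frac{\max(0,D_1D_2)}{a^2\tau^2},\qquad \varsigma=\tfrac12(\operatorname{sgn}D_1+\operatorname{sgn}D_2).
$$

Using D₁D₂ + a²τ² = |τ² − Z̄₁Z₂|², equation (13) gives

$$
\mathcal F_{tz}+i\mathcal F_{xy}\to-\frac{4\varsigma}{\tau^2-\bar Z_1Z_2}.
$$

By residues, this is the mean of −4/(Z̄₁Z₂) over a transverse circle of radius τ. It is exactly the weak-field glasma solution [2, 6], including its normalization. The fronts τ = |Z_i| carry finite steps, in agreement with (15), and no spike survives.

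## 7. COLOR ECHO

In the complete theory, signals relayed from one particle through the other already enter at order g³, through s̄₁ and s̄₂. They are included in (15). That bound therefore also limits the glow that a collision delivers to any third charge.

The echo discussed in [12, 13] is of higher order. Within their ansatz it can be bounded to all orders by an elementary argument. For any number of non-intersecting straight worldlines, (2) and (5) give

$$
\frac{d\tilde C_i}{ds}=\alpha_g\sum_{j\ne i}\frac{\gamma_{ij}\,\tilde C_i\times\tilde C_j^{\rm ret}}{a_{ij}\cosh\eta_{ij}(s)} .
$$

Here η_ij is the parameter of Sec. 3.1 for the pair (i, j). For a comoving pair, η_ij = 0 and a_ij is the rest-frame separation.

The delays are bounded below by a positive constant. Any continuous past history with constant |C̃_i| therefore extends uniquely, by successive linear steps. The equation conserves each |C̃_i|, so

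$$
\left|\frac{d\tilde C_i}{ds}\right|\le\alpha_g|\tilde C_i|\sum_{j\ne i}\frac{\gamma_{ij}|\tilde C_j|}{a_{ij}\cosh\eta_{ij}(s)} .
$$

The right side contains only the geometry of the direct encounters. At any coupling, no number of echoes can raise the rotation rate above it.

For two charges the system reduces exactly to

$$
\tilde C_{1,2}'(\eta)=\alpha_g\kappa\,\tilde C_{1,2}(\eta)\times\tilde C_{2,1}(\eta-\chi).
$$

The delay is constant, and the impact parameter has dropped out.

## 8. CONCLUSION

We have found the complete order-g³ field of colliding color charges and dipoles at arbitrary velocities and impact parameters. The suppression of the glow at nonzero impact parameter needs no switch-on distance. The three-gluon vertex removes its growth with energy at every point, and in the wave zone the optimal bound is (18). Equation (12) can replace the Liénard–Wiechert superposition in transport calculations, since it needs only retarded times and elementary functions.

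Results 1–3 concern the order-g³ coefficient for fixed straight trajectories. We have not bounded the order-g⁵ terms of the full theory, and truncating the series requires α_g|ζ_i| ≪ 1. The all-order echo bound applies only to the ansatz. The constant 110 in (15) has not been optimized.

## References

1. L. McLerran and R. Venugopalan, Phys. Rev. D **49**, 2233 (1994).
2. A. Kovner, L. McLerran, and H. Weigert, Phys. Rev. D **52**, 3809 (1995).
3. Yu. V. Kovchegov and D. H. Rischke, arXiv:hep-ph/9704201.
4. S. G. Matinyan, B. Müller, and D. H. Rischke, arXiv:nucl-th/9708053.
5. A. Ipp, D. I. Müller, S. Schlichting, and P. Singh, arXiv:2109.05028.
6. P. Guerrero-Rodríguez and T. Lappi, arXiv:2102.09993.
7. S. Robicheaux and R. J. Fries, arXiv:2607.25137.
8. I. B. Khriplovich, Sov. Phys. JETP **47**, 18 (1978).
9. W. Drechsler and A. Rosenblum, Phys. Lett. B **106**, 81 (1981).
10. W. D. Goldberger and A. K. Ridgway, arXiv:1611.03493.
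11. L. de la Cruz, B. Maybee, D. O'Connell, and A. Ross, arXiv:2009.03842.
12. W. Cassing, V. V. Goloviznin, S. V. Molodtsov, A. M. Snigirev, V. D. Toneev, V. Voronyuk, and G. M. Zinovjev, arXiv:1302.1313.
13. A. S. Zadora, arXiv:1712.04673.
14. C. M. DeWitt and B. S. DeWitt, Physics **1**, 3 (1964).
15. S. J. Kovács and K. S. Thorne, Astrophys. J. **217**, 252 (1977); L. Bel, T. Damour, N. Deruelle, J. Ibáñez, and J. Martín, Gen. Rel. Grav. **13**, 963 (1981); D. Bini and T. Damour, arXiv:2408.17193.
16. J. F. Gunion and G. Bertsch, Phys. Rev. D **25**, 746 (1982).
17. S. K. Wong, Nuovo Cim. A **65**, 689 (1970).
18. L. D. Landau and E. M. Lifshitz, *Electrodynamics of Continuous Media*, §4.
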